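\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\ord}{ord}

\title{Complete asymptotics of the Archimedean height pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotics of the Archimedean height pairing of two homologically trivial cycles in a degenerating family over a base of any dimension.
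Near a normal crossing point with unipotent monodromy, the pairing is a rational function of the \(\log|t_j|\) up to \(O(\|t\|)\).
This error is optimal and uniform in all directions.
The rational function is a convergent series of homogeneous terms of degrees \(1,0,-1,\dots\).

The first term is Beilinson's local index.
We compute the second by Green currents on the components of a special fiber, assuming neither the Hodge conjecture nor semistability.
As an application, the height jump is the only obstruction to extending the biextension metric of a normal function continuously.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The height pairing of Beilinson and Bloch is meant to extend the N\'eron--Tate pairing to homologically trivial cycles of any codimension.
Its contributions at the infinite places are integrals of Green currents.
To study heights in families, as Gao and Zhang \cite{GZ} do, one has to know how these integrals behave under degeneration.

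Over a curve, the Archimedean pairing is a multiple of \(\log|t|\) plus a continuous function.
Nakayama \cite[Theorem 0.1]{Nak25} identified the multiple with the local index of Beilinson \cite{Bei87}.
He assumed the Hodge conjecture and strongly semistable reduction, and he removed both assumptions in \cite{Nak26}.
Two questions remain.
What is the continuous function, and what replaces the statement over a base of higher dimension?
This paper answers both.
It concerns only the Archimedean pairing, and proves nothing at the finite places of a number field.

\subsection*{Overview of the main results}

Let \(S^\circ\) be a dense open subset of a smooth complex variety \(S\).
Let \(X^\circ\to S^\circ\) be smooth and projective of relative dimension \(d\).
Let \(W,Z\) be disjoint cycles on \(X^\circ\) of codimensions \(m,n\geq1\) with \(m+n=d+1\).
Suppose that they meet every fiber properly and are homologically trivial there.
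For \(t\in S^\circ\), put
\[
 h(t)=\langle W_t,Z_t\rangle=\int_{Z_t}g,\qquad dd^cg+\delta_{W_t}=0,
\]
where \(g\) is a Green form of logarithmic type.
Our sign for \(h\) is opposite to that of \cite{Nak25}.

\begin{thm}\label{thm:main}
Let \(t=(t_1,\dots,t_k)\) be holomorphic coordinates at a point of \(S\) in which \(S\setminus S^\circ\) is given by \(t_1\cdots t_r=0\).
Put \(y_j=-\log|t_j|\) for \(1\leq j\leq r\).
Suppose that the local monodromy on \(H^{2m-1}\) of the fibers is unipotent.
Then there is a rational function \(R\in\bR(y_1,\dots,y_r)\) such that
\[
 h(t)=R(y)+O(\|t\|)\qquad(t\to0).
\]
Moreover, there are homogeneous rational functions \(\mu,\rho_0,\rho_1,\dots\) of degrees \(1,0,-1,\dots\), regular on \(\bR_{>0}^r\), and a constant \(C\) such that
\[
 R(y)=\mu(y)+\sum_{p\geq0}\rho_p(y),\qquad |\rho_p(y)|\leq \frac{C^{p+1}}{(\min_jy_j)^{p}}
\]
for \(\min_jy_j>C\).
The same holds for the height of any admissible variation of biextensions with unipotent monodromy.
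\end{thm}

No relation among the sizes of the \(t_j\) is imposed.
In particular,
\begin{equation}\label{TwoTerms}
 h(t)=\mu(y)+\rho_0(y)+O\bigl(1/\log\|t\|^{-1}\bigr),
\end{equation}
with \(\rho_0\) bounded.
The function \(R\) is the height of the nilpotent orbit, an explicit ratio of two determinants.
Example \ref{ex:Tate} shows that \(O(\|t\|)\) cannot be improved, that \(\rho_0\) need not be constant and that the series need not terminate.
For general monodromy, a base change \(t_j\mapsto t_j^e\) gives the theorem with the error \(O(\|t\|^{1/e})\).
Thus \eqref{TwoTerms} always holds.

For \(c\in\bZ_{>0}^r\), the numbers \(\mu(c)\) and \(\rho_0(c)\) are the first two coefficients of \(h\) along the arc \(z\mapsto(z^{c_1},\dots,z^{c_r},0,\dots,0)\).
So their geometric meaning is a question over a curve.

\begin{thm}\label{thm:const}
Let \(S\) be a curve, \(t\) a local parameter at \(s\in S\), and \(y=-\log|t|\).
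Take a smooth model \(X\), projective over \(S\), whose fiber \(X_s=\sum e_iY_i\) has simple normal crossings support and in which the closures of \(W,Z\) are disjoint.
Then
\[
 h(t)=\langle W,Z\rangle_{\mathrm a,s}\,y+\int_{Z_s}^{\reg}\Gamma+\sum_ie_i\int_{Y_i}u_i\wedge\hat Z_i+O(1/y),
\]
where \(\langle W,Z\rangle_{\mathrm a,s}\) is Beilinson's local index and the other terms are defined in \S\ref{sec:Const}.
If the classes of \(W\) and \(Z\) vanish in \(H^*(X_s,\bQ)\), this says that
\[
 \lim_{t\to0}h(t)=\sum_ie_i\langle W\cdot Y_i,Z\cdot Y_i\rangle .
\]
\end{thm}

Such a model always exists.
Roughly, \(\hat Z_i\) is \(Z\cdot Y_i\), made homologically trivial by closed forms on the double locus.
The form \(\Gamma\) carries the logarithmic singularities needed for the similar correction of \(W\), and \(u_i\) completes it to a Green current on \(Y_i\).
Theorem \ref{thm:full} also identifies the \(O(1/y)\) term, up to a positive power of \(|t|\).

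The continuity in Nakayama's theorem fails over surfaces, even when \(\mu=0\), again by Example \ref{ex:Tate}.
It survives in two situations, in which the boundary is arbitrary.

\begin{thm}\label{thm:cont}
\begin{enumerate}
\item Let \(S^\circ\) be a dense Zariski open subset of a complex manifold \(S\).
Let \(h\) be the height of an admissible variation of biextensions on \(S^\circ\) that is self-dual in the sense of \S\ref{sec:Biext}.
Then \(h\) extends continuously to \(S\) if and only if it is bounded near the origin along every holomorphic arc \((\Delta,\Delta^*)\to(S,S^\circ)\).
\item Let \(X\to S\) be a flat projective morphism of smooth varieties extending \(X^\circ\to S^\circ\), and let \(s\in S\).
Suppose that \(W,Z\) extend to disjoint cycles on \(X\) whose classes vanish in \(H^*(X_s,\bQ)\).
Then \(h\) has a finite limit at \(s\).
Write \([X_s]=\sum e_iY_i\).
If the \(Y_i\) have desingularizations \(f_i\colon\wt Y_i\to X\) under which the supports of \(W,Z\) keep their codimensions, the limit is \(\sum e_i\langle f_i^*W,f_i^*Z\rangle\).
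\end{enumerate}
\end{thm}

Brosnan and Pearlstein \cite[Q7]{BP}, following Hain, ask when the biextension metric extends to the boundary.
They show that a height jump is an obstruction.
Part (1) says that there is no other obstruction for the pairing of a normal function with itself.

\subsection*{Earlier work}

The logarithmic term over a curve goes back to Lear \cite{Lea} and Pearlstein \cite{Pea}.
Cases of its comparison with the local index are due to Holmes and de Jong \cite{HdJ}, Song \cite{Son} and Chen \cite{Che}.
Brosnan and Pearlstein \cite{BP} study the function \(\mu\) and prove continuity of the remainder at smooth points of the boundary.
At crossing points, the boundedness of \(h-\mu\) for abelian varieties is a theorem of Burgos Gil, Holmes and de Jong \cite{BHdJ}.
For families of curves, see \cite{ABBF,Ami,AN} and Silverman's expansions on elliptic surfaces \cite{Sil}.
Kato, Nakayama and Usui \cite{KNU4,KNU6} describe degenerating mixed Hodge structures by real analytic functions of ratios of logarithms.
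We use coordinates of the same kind.

The constant term over a curve was expressed through the limit mixed Hodge structure in \cite[Theorem 76]{BP}.
Goswami and Spelta \cite{GoS} computed it on the special fiber for Ceresa cycles of genus three.
Bakker and Sert\"oz \cite{BS} did so for linear subspaces.
The idea that such limits are heights on the special fiber comes from \cite{BdJS,Bei25}.

\subsection*{The method}

We write \(h=P/Q\), where \(Q\) is the squared Hodge norm of a determinant line.
The norm estimates of \cite{CKS,Kas85} show that \(Q\) has one dominant monomial for each ordering of the \(y_j\).
This use of the estimates is familiar from \cite{CKS,Kol}.
It makes \(h\) meromorphic in the ratios \(y_{j+1}/y_j\), with poles only along the coordinate hyperplanes.
The order of a pole can be found at a general point, where the problem has one variable.
There, a power of the monodromy logarithm kills the determinant of the Hodge filtration.
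This controls both \(h\) and its first derivatives in \(t\), which is why the error contains no logarithm.

For Theorem \ref{thm:const}, we correct \(W\) by vertical Hodge classes as in \cite[Lemma 11.1]{Nak25}, but we represent them by forms rather than by cycles.
This reduces the problem to a pairing of smooth forms, studied for curves by Cao \cite{Cao}.

\subsection*{Organization of this paper}
Part \ref{part:Prep} fixes conventions and lists the results that we quote.
Part \ref{part:Exp} proves Theorem \ref{thm:main} and Theorem \ref{thm:cont}(1).
Part \ref{part:Fib} proves Theorem \ref{thm:const} and Theorem \ref{thm:cont}(2).

\part{Preparations}\label{part:Prep}

Nothing in this part is new.
We recall Green forms in \S\ref{sec:Not} and the degeneration of biextensions in \S\ref{sec:Biext}.

\section{General notations}\label{sec:Not}

Put \(\ii=\sqrt{-1}\) and \(d^c=(\partial-\ol\partial)/2\pi\ii\), so that \(dd^c\log|z|=\delta_0\).
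The disc \(\Delta\) around \(0\) is shrunk whenever convenient.
The letter \(\epsilon\) denotes an unspecified positive constant.
Deligne's bigrading of a mixed Hodge structure is written \(I^{p,q}\).
Nilpotent endomorphisms act on exterior powers as derivations.

Let \(T\) be a subvariety of a smooth quasi-projective variety \(X\).
By \cite[1.3.2, 1.3.5]{GS}, it has a real Green form \(g_T\) of logarithmic type.
This means that \(dd^cg_T+\delta_T\) is smooth and that \(g_T=\sigma_*\gamma\), with \(\sigma,\gamma\) as follows.
The morphism \(\sigma\colon\wt X\to X\) is projective and smooth over \(X\setminus T\), the variety \(\wt X\) is smooth, and \(\sigma^{-1}(T)\) is a normal crossing divisor.
If \(\prod z_a\) is a local equation of this divisor, then \(\gamma=\gamma_0-\sum\gamma_a\log|z_a|\) with smooth \(\gamma_0,\gamma_a\).
The Green equation pulls back along morphisms of smooth varieties that preserve the codimension of \(T\) \cite[2.1.4]{GS}.
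We extend \(g_T\) to cycles linearly.

\section{Biextensions and their degeneration}\label{sec:Biext}

A \emph{biextension} is a real mixed Hodge structure \(V\) with weight filtration \(V_{-2}\subset V_{-1}\subset V\), an isomorphism \(\pr\colon V/V_{-1}\to\bR(0)\), and a real basis \(v_{-2}\) of \(V_{-2}\cong\bR(1)\).
Put \(H=V_{-1}/V_{-2}\), and let \(2g\) be its dimension.
Put \(\eta=\pr(\cdot)v_{-2}\).
Since \(H_\bC=F^0H\oplus H_\bR\), there is a unique \(x\in F^0V\) with \(\pr(x)=1\) and \(\Ima x\in V_{-2}\).
The \emph{height} \(h\) of \(V\) is defined by
\begin{equation}\label{DefHeight}
 2\pi\Ima x=h\,v_{-2}.
\end{equation}

Our variations are graded-polarizable and have an integral structure, so their local monodromy is quasi-unipotent.
Cycles \(W,Z\) as in the introduction define an admissible variation of biextensions with \(H_t=H^{2m-1}(X_t,\bR(m))\).
For the right sign of \(v_{-2}\), its height is \(\langle W_t,Z_t\rangle\).
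See \cite[\S3]{Hai} and \cite[\S9]{Nak25}.

Let \(V\) be an admissible variation of biextensions on \((\Delta^*)^r\times\Delta^{k-r}\) with unipotent monodromy.
Let \(N_1,\dots,N_r\) be the monodromy logarithms, and put \(N(c)=\sum c_jN_j\).
We have \(N_j\eta=\eta N_j=0\).
Write \(t_j=e^{2\pi\ii z_j}\) and \(D_j=\{t_1=\dots=t_j=0\}\) for \(1\leq j\leq r\).
We use the following results.
\begin{enumerate}
\item[(H1)] The Hodge filtration is \(e^{N(z)}F(t)\), where \(F(t)\) and the filtrations that it induces on the weight graded pieces are holomorphic on \(\Delta^k\) \cite{Sch,Kas86}.
On \(H\), we have \(F(t)=\Xi(t)F(0)\) for an automorphism \(\Xi(t)\) that commutes with \(N_j\) whenever \(t_j=0\) \cite[\S2]{CK}.
\item[(H2)] Let \(t\in D_j\) satisfy \(t_{j+1}\cdots t_r\neq0\).
Then \(\exp(\sum_{i>j}z_iN_i)F(t)\) and the relative weight filtration \(M\) of \(N_1+\dots+N_j\) form a mixed Hodge structure.
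The subspaces \(V_{-1},V_{-2}\) are substructures, \(V/V_{-1}\) and \(V_{-2}\) keep their types, and \(N_1,\dots,N_j\) have type \((-1,-1)\).
For every \(c\in\bR_{>0}^j\), the filtration \(M\) induces on \(H\) the monodromy filtration of \(N(c)\) centered at \(-1\) \cite{CKS,Kas86}.
\item[(H3)] Consider a polarized variation of pure Hodge structure on \((\Delta^*)^r\) with unipotent monodromy.
Let \(L^j\) be the monodromy filtration of \(N_1+\dots+N_j\) centered at \(0\).
Let \(x\in\bigcap_jL^j_{l_j}\) have a nonzero image in \(\Gr^{L^r}_{l_r}\cdots\Gr^{L^1}_{l_1}\), and put \(y_{r+1}=1\).
Then the Hodge norm satisfies
\[
 \|e^{N(z)}x\|^2\asymp\prod_j(y_j/y_{j+1})^{l_j}\qquad(y_1\geq\dots\geq y_r\gg0).
\]
See \cite[Theorem 5.21]{CKS} and \cite[\S3.4]{Kas85}.
\end{enumerate}

Call \(V\) \emph{self-dual} if a polarization of \(H\) identifies the extension \(V_{-1}\) with the dual of the extension \(V/V_{-2}\).
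This is the type \((\nu,\nu^\vee)\) of \cite{BP}.
The next result is needed only for Theorem \ref{thm:cont}(1).
\begin{enumerate}
\item[(H4)] Let \(V\) be self-dual.
Then its height is plurisubharmonic \cite{PP}.
If the height is bounded along all arcs, so that it has no jump, then the extension \(V/V_{-2}\) of local systems on \((\Delta^*)^r\times\Delta^{k-r}\) splits over \(\bQ\) \cite[Corollary 13, Theorem 22]{BP}.
\end{enumerate}

\part{The expansion in several variables}\label{part:Exp}

In this part, \(V\) is a variation with unipotent monodromy as in \S\ref{sec:Biext}.
We write its height as a fraction in \S\ref{sec:Det}, and bound the degrees of the numerator and the denominator along each \(D_j\) in \S\ref{sec:Van}.
These bounds give Theorem \ref{thm:main} in \S\ref{sec:Exp}.
Continuity is discussed in \S\ref{sec:Cont}.

\section{The height as a ratio of determinants}\label{sec:Det}

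Identify \(\det V\) with \(\det H\) by
\[
 x\wedge\alpha\wedge v_{-2}\wedge\beta\longmapsto\alpha\wedge\beta\qquad\bigl(\pr(x)=1,\ \alpha,\beta\in\textstyle\bigwedge^gV_{-1}\bigr),
\]
and trivialize \(\det H\) by a polarization.
By (H1), \(F^0(t)\) has a holomorphic basis \(f_0(t),\dots,f_g(t)\) on \(\Delta^k\) with \(\pr(f_0)=1\) and \(f_1,\dots,f_g\in V_{-1}\).
Put \(\Omega(t)=f_0\wedge\dots\wedge f_g\).
Let \(\omega(t)\neq0\) be the image of \(f_1\wedge\dots\wedge f_g\) in \(\bigwedge^gH_\bC\).
Treating \(y\) and \(t\) as independent variables, define
\[
 P(y,t)=\pi\ii\,\Omega(t)\wedge e^{N(y)/\pi\ii}\,\ol{\Omega(t)},\qquad
 Q(y,t)=\omega(t)\wedge e^{N(y)/\pi\ii}\,\ol{\omega(t)}.
\]
They are polynomials in \(y\) with coefficients real analytic in \(t\).
Complex conjugation multiplies both by \((-1)^g\), so their ratio is real.

\begin{lem}\label{lem:det}
If \(y_j=-\log|t_j|\) for all \(j\leq r\), then \(h(t)=P(y,t)/Q(y,t)\).
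For all \(y,t\) and all \(a\in\bR\),
\begin{equation}\label{Shift}
 P(y,t)-aQ(y,t)=\pi\ii\,\Omega(t)\wedge e^{(N(y)-a\eta)/\pi\ii}\,\ol{\Omega(t)}.
\end{equation}
\end{lem}

\begin{proof}
Take \(x\) as in \eqref{DefHeight}, and write \(e^{N(z)}\Omega(t)=x\wedge\alpha\) with \(\alpha=e^{N(z)}(f_1\wedge\dots\wedge f_g)\).
Since \(\ol x-x=(h/\pi\ii)v_{-2}\), we have
\[
 x\wedge\alpha\wedge\ol x\wedge\ol\alpha=x\wedge\alpha\wedge(\ol x-x)\wedge\ol\alpha=\frac h{\pi\ii}\,\alpha\wedge\ol\alpha .
\]
Here \(\alpha\wedge\ol\alpha\neq0\) in \(\det H\), because \(H_\bC=F^0H\oplus\ol{F^0H}\).
Now \(e^{N(z)}\) has determinant \(1\) and \(\ol z_j-z_j=y_j/\pi\ii\).
This proves the first claim.
For the second, note that \(\eta\) commutes with \(N(y)\), has square zero on \(\bigwedge^{g+1}V\), and carries \(\ol\Omega\) to \(v_{-2}\wedge\ol f_1\wedge\dots\wedge\ol f_g\).
\end{proof}

We put \(R(y)=P(y,0)/Q(y,0)\).
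It is the height of the nilpotent orbit \(e^{N(z)}F(0)\).

\section{Vanishing along the strata}\label{sec:Van}

Take \(c\in\bR_{>0}^j\), put \(N=N(c)\), and consider a mixed Hodge structure as in (H2).
The map \(N\colon I^{0,0}H\to I^{-1,-1}H\) is bijective.
Therefore
\[
 U=N(I^{0,0}V_{-1})\oplus\bigoplus_{(p,q)\neq(-1,-1)}I^{p,q}V_{-1}
\]
is a complement of \(\bC v_{-2}\) in \(V_{-1,\bC}\).
It contains \(F^0V_{-1}\) and \(NV_{-1}\).
For the same reason, there is a unique \(v\in I^{0,0}V\) with \(\pr(v)=1\) and \(Nv\in\bC v_{-2}\).
Define \(\mu(c)\) by
\[
 Nv=\mu(c)v_{-2}.
\]
If \(v'\in V_\bC\) is any vector with \(\pr(v')=1\) and \(Nv'\in\bC v_{-2}\), then \(N(v-v')\in U\cap\bC v_{-2}=0\).
Hence \(\mu(c)\) depends only on \(N(c)\), and not on the point of \(D_j\).
It is real and homogeneous of degree \(1\).
This is the invariant of \cite[Remark 20]{BP}.

\begin{prop}\label{prop:van}
There are integers \(l_1,\dots,l_r\geq0\) with the following properties.
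\begin{enumerate}
\item For \(y_1\geq\dots\geq y_r\gg0\) and \(y_{r+1}=1\), we have \(|Q(y,0)|\asymp\prod_j(y_j/y_{j+1})^{l_j}\).
\item For \(c\in\bR_{>0}^j\) and \(t\in D_j\), we have
\[
 N(c)^{l_j+1}\omega(t)=0,\qquad (N(c)-\mu(c)\eta)^{l_j+1}\Omega(t)=0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The vector \(\omega(t)\) spans the last nonzero step of the filtration \(F(t)\) on \(\bigwedge^gH_\bC\).
Let \(L^j\) be the filtrations of (H3) on \(\bigwedge^gH\).
Let \(l_j\) be the least integer with \(\omega(0)\in L^j_{l_j}\).

The line \(\bC\omega(0)\) is one of the \(I^{p,q}\) of the limit mixed Hodge structure on \(\bigwedge^gH\) at \(0\).
Every \(L^j\) is a filtration by mixed Hodge substructures.
So the projection onto this line along the other \(I^{p,q}\) preserves all the \(L^j\).
It follows that \(\omega(0)\) has a nonzero image in \(\Gr^{L^r}_{l_r}\cdots\Gr^{L^1}_{l_1}\).
Since \(F^0H\) is Lagrangian, \(|Q(y,0)|\) is a constant times the squared Hodge norm of \(e^{N(z)}\omega(0)\) for the nilpotent orbit.
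Thus (H3) gives (1).

For (2), we may assume \(t_{j+1}\cdots t_r\neq0\) by continuity.
Put \(A=\exp(\sum_{i>j}z_iN_i)\) and \(N=N(c)\), and use the mixed Hodge structure of (H2).
Both \(A\) and \(\Xi(t)\) preserve \(L^j\).
Hence \(A\omega(t)\) spans a line \(I^{p,q}\) with \(p+q=l_j-g\) and \(F^{p+1}=0\).
If \(l_j\) were negative, this line would be the image of \(I^{p-l_j,q-l_j}=0\) under \(N^{-l_j}\).
So \(l_j\geq0\).
Moreover,
\[
 N^{l_j+1}A\omega(t)\in I^{p-l_j-1,\,q-l_j-1}=N^{l_j+2}I^{p+1,q+1}=0.
\]
Finally, \(A\Omega(t)=v\wedge\alpha\), where \(\alpha\in\bigwedge^gU\) lifts \(A\omega(t)\).
The operator \(N-\mu(c)\eta\) kills \(v\) and acts on \(U\cong H_\bC\) as \(N\).
Its \((l_j+1)\)-st power therefore kills \(A\Omega(t)\).
We conclude because \(A\) commutes with \(N\) and \(\eta\).
\end{proof}

\section{Proof of the expansion}\label{sec:Exp}

There are finitely many orderings of the \(y_j\), so we work where \(y_1\geq\dots\geq y_r\).
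Fix an integer \(b\) larger than the degrees of \(P\) and \(Q\) in \(y\).
Replace the independent variables \((y,t)\) by
\[
 w_j=\frac{y_{j+1}}{y_j}\ \ (j<r),\qquad w_r=\frac1{y_r},\qquad
 \tau_j=t_jy_j^b\ \ (j\leq r),\qquad \tau_j=t_j\ \ (j>r).
\]
Thus \(y_j=(w_j\cdots w_r)^{-1}\), and \(t\) is a polynomial in \((w,\tau)\).
Put
\[
 K=[0,1]^{r-1}\times\{0\}\times\{0\}\subset\bR^{r-1}\times\bR\times\bC^k.
\]
Let \(\cR\) be the ring of the germs along \(K\) of complex valued real analytic functions of \((w,\tau)\).

\begin{thm}\label{thm:analytic}
The function \(\Phi=P/Q-\mu(y)\) belongs to \(\cR\).
So do the functions \(\partial_{t_i}(P/Q)(y,0)\) for \(1\leq i\leq k\), where the derivative is taken with \(y\) fixed.
\end{thm}

\begin{proof}
Clearly \(P\) and \(Q\) belong to \(\cR[y_1]=\cR[(w_1\cdots w_r)^{-1}]\).
The order of the pole of an element of this ring along \(w_j=0\) can be tested as follows.
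Fix \(\tau\) and positive values of the \(w_i\) with \(i\neq j\), and let \(w_j\to0^+\).
Then \(y_1\) is a constant times \(1/w_j\), and
\[
 (y_1,\dots,y_j)=y_1c,\qquad c=(1,w_1,\dots,w_1\cdots w_{j-1}).
\]
The \(y_i\) and \(t_i\) with \(i>j\) stay fixed, while \(t_1,\dots,t_j\) are \(O(y_1^{-b})\).

In this limit, replacing \(t_1,\dots,t_j\) by \(0\) changes \(Q\) and \(P-y_1\mu(c)Q\) by \(O(1)\).
After the replacement, both are polynomials in \(y_1\) of degree at most \(l_j\).
This follows from \eqref{Shift} and the complex conjugate of Proposition \ref{prop:van}(2).
Hence
\begin{equation}\label{Orders}
 Q=O(w_j^{-l_j}),\qquad P-y_1\mu(c)Q=O(w_j^{-l_j}).
\end{equation}
The first estimate, for all \(j\), shows that \(Q\prod_jw_j^{l_j}\in\cR\).
This element has no zero on \(K\) by Proposition \ref{prop:van}(1).
So it is a unit, and \(P/Q\in\cR[y_1]\).

The second estimate now reads \(P/Q=y_1\mu(c)+O(1)\).
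Therefore \(G=P/(y_1Q)\) has no pole along any \(w_j=0\).
So \(G\in\cR\), and
\[
 G|_{w_j=0}=\mu(1,w_1,\dots,w_1\cdots w_{j-1})
\]
when the other \(w_i\) are positive.
Regard \(G_0=G|_{w_r=0}=\mu(y)/y_1\) as an element of \(\cR\) independent of \(w_r\).
For \(j<r\), the restriction \(G|_{w_j=0}\) does not depend on \(w_r\), so it equals \(G_0|_{w_j=0}\).
Thus \(G-G_0\) vanishes on all the hyperplanes \(w_j=0\), and is divisible by \(w_1\cdots w_r=1/y_1\).
This means that \(\Phi=y_1(G-G_0)\in\cR\).

The function \(\partial_{t_i}(P/Q)(y,0)\) also lies in \(\cR[y_1]\), and we test its poles in the same way.
In the definition of \(Q\) and in \eqref{Shift}, the operator \(\partial_{t_i}\) acts only on the holomorphic factors \(\omega(t)\) and \(\Omega(t)\).
The antiholomorphic factors at \(t=0\) still satisfy Proposition \ref{prop:van}(2).
So at \(t=0\) the bounds \eqref{Orders} hold for the \(t_i\)-derivatives as well.
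Since \(Q\prod_j w_j^{l_j}\) is a unit,
\[
 \partial_{t_i}\frac PQ=\partial_{t_i}\frac{P-y_1\mu(c)Q}{Q}
\]
stays bounded at \(t=0\) as \(w_j\to0^+\).
This holds for every \(j\), which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now put \(y_j=-\log|t_j|\), and let \(t\to0\).
Then \((w,\tau)\) approaches \(K\).
Also \(\|\tau\|^2=O(\|t\|)\), because \(|t_j|y_j^{2b}\) is bounded.
Lemma \ref{lem:det} and Taylor's formula in \(\tau\) give
\[
 h(t)-R(y)=\Phi(w,\tau)-\Phi(w,0)=2\Rea\sum_it_i\,\partial_{t_i}(P/Q)(y,0)+O(\|\tau\|^2).
\]
This is \(O(\|t\|)\) by the second claim of Theorem \ref{thm:analytic}.

Next, expand
\[
 R(y)-\mu(y)=\Phi(w,0)=\sum_{p\geq0}\Phi_p(w_1,\dots,w_{r-1})\,w_r^p .
\]
Cauchy's estimates give \(|\Phi_p|\leq C^{p+1}\) on \([0,1]^{r-1}\).
Put \(\rho_p=\Phi_pw_r^p\).
Then \(\mu(y)\) and \(\rho_p(y)\) are the coefficients of \(\sigma\) and \(\sigma^{-p}\) in the expansion of \(R(\sigma y)\) at \(\sigma=\infty\).
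In particular, they do not depend on the ordering of the \(y_j\).
The polynomial \(Q(\sigma y,0)\) has degree \(l_r\) in \(\sigma\) for every \(y\in\bR_{>0}^r\), by Proposition \ref{prop:van}(1).
Hence these coefficients are rational functions, regular on \(\bR_{>0}^r\).
\end{proof}

\section{Continuity of the height}\label{sec:Cont}

For \(y\in\bR_{>0}^r\), let \(v_y,U_y\) be the objects of \S\ref{sec:Van} for \(N(y)\) and the mixed Hodge structure \((F(0),M)\).
Let \(\lambda_y\) be the linear form on \(V_{-1,\bC}\) with kernel \(U_y\) and \(\lambda_y(v_{-2})=1\).
The next formula is a version of \cite[Theorem 76]{BP}.

\begin{lem}\label{lem:rho}
We have \(\rho_0(y)=2\pi\lambda_y(\Ima v_y)\).
\end{lem}

\begin{proof}
Drop the index \(y\), and put \(N=N(y)\) and \(l=l_r\).
Write \(\Omega(0)=v\wedge\alpha\) with \(\alpha\in\bigwedge^gU\).
We compute the limit of \(R(\sigma y)-\sigma\mu(y)\) by \eqref{Shift}, taking the coefficients of \(\sigma^l\).
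This gives
\[
 \rho_0(y)=\pi\ii\,\frac{v\wedge\alpha\wedge(\ol v-v)\wedge N^l\ol\alpha}{\omega(0)\wedge N^l\ol{\omega(0)}}.
\]
The class of \(v\) is the only lift of \(1\) to \(\Gr^M_0V_\bC\) that \(N\) carries into \(\bC v_{-2}\).
So this class is real.
As \(\ol{I^{0,0}}\subset I^{0,0}+M_{-2}\), we get \(\ol v-v\in M_{-2}\).

The four factors of the numerator have weights at most \(0\), \(l-g\), \(-2\) and \(-l-g\).
The sum is the weight of \(\det V\), so the product can be computed in \(\Gr^MV\).
The subspace \(\Gr^MU\) is real, since it is \(N\Gr^M_0V_{-1}\) in degree \(-2\) and all of \(\Gr^MV_{-1}\) in the other degrees.
Hence the class of \(\alpha\wedge N^l\ol\alpha\) lies in \(\det\Gr^MU\).
We may therefore replace \(\ol v-v\) by \(\lambda(\ol v-v)v_{-2}\).
This yields \(\rho_0(y)=\pi\ii\lambda(\ol v-v)\).
\end{proof}

\begin{prop}\label{prop:split}
Suppose that the extensions \(V/V_{-2}\) and \(V_{-1}\) split as extensions of real local systems.
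Then \(\mu\) is linear, and \(h-\mu(y)\) extends continuously to \(\Delta^k\).
\end{prop}

\begin{proof}
The first splitting gives \(v\in V\) with \(\pr(v)=1\) and \(N_jv=\mu_jv_{-2}\) for some \(\mu_j\in\bR\).
The second gives a linear form \(\lambda\) on \(V_{-1}\) with \(\lambda(v_{-2})=1\) and \(\lambda N_j=0\) on \(V_{-1}\).
Replace \(v\) by its component in \(I^{0,0}\), and compose \(\lambda\) with the projection to \(I^{-1,-1}\).
These properties persist, as the \(N_j\) have type \((-1,-1)\).
Then \(v_y=v\) and \(\lambda_y=\lambda\) for all \(y\).
So \(\mu(y)=\sum\mu_jy_j\), and \(\rho_0\) is constant by Lemma \ref{lem:rho}.
By \eqref{TwoTerms}, \(h-\mu(y)\) has a finite limit at \(0\).
The same argument applies at every boundary point, with the same \(\mu_j\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}(1)]
The condition is clearly necessary.
For the converse, we work locally on \(S\).
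Take a proper modification \(S'\to S\), isomorphic over \(S^\circ\), with \(S'\) smooth and \(S'\setminus S^\circ\) a normal crossing divisor.
Near a point of \(S'\), a cover \(t_j\mapsto t_j^e\) makes the monodromy unipotent.
There \(\mu=0\) by the hypothesis, and both extensions split by (H4) and self-duality.
By Proposition \ref{prop:split}, \(h\) extends continuously to the cover, and hence to \(S'\).

The extension is plurisubharmonic, since it is continuous and is plurisubharmonic off a divisor.
So it is constant on the fibers of \(S'\to S\), which are compact and connected.
It therefore descends to a continuous function on \(S\).
\end{proof}

\begin{ex}\label{ex:Tate}
Consider \(\bC^\times/q^\bZ\) with \(q=t_1t_2\), and the divisors \(W=[2]-[1]\) and \(Z=[t_1]-[-1]\).
This is a holomorphic slice of the universal family of pointed elliptic curves.
Put \(\theta(u)=(1-u)\prod_{a\geq1}(1-q^au)(1-q^a/u)\).
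A Green function of \(W\) with zero curvature is
\[
 \frac{\log|u|}{\log|q|}\log2-\log\left|\frac{\theta(u/2)}{\theta(u)}\right|.
\]
Evaluating it on \(Z\), we find
\begin{align*}
 h(t)&=\frac{y_1\log2}{y_1+y_2}+\log\left|\frac{\theta(t_1)\,\theta(-1/2)}{\theta(t_1/2)\,\theta(-1)}\right|\\
 &=\frac{y_1\log2}{y_1+y_2}+\log\frac34+\Rea\Bigl(t_2-\frac{t_1}2\Bigr)+O(\|t\|^2).
\end{align*}
Thus \(\mu=0\), but \(h\) has no limit at \(0\).
No function of \(y\) approximates \(h\) up to \(o(\|t\|)\).
If we fix \(t_1\neq0\) and let \(t_2\to0\), then \(\rho_p\neq0\) for all \(p\geq1\).
\end{ex}

\part{Computation on the special fiber}\label{part:Fib}

We now work over a smooth projective curve \(S\), with a local parameter \(t\) at \(s\) and \(y=-\log|t|\).
Let \(X\) be a smooth projective model of \(X^\circ\) such that \(X_s=\sum e_iY_i\) has simple normal crossings support \(Y\).
Put \(Y_{ij}=Y_i\cap Y_j\).
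The inverse image \(X_\Delta\) of a small disc around \(s\) has the same cohomology as \(Y\).
We treat fiber integrals in \S\ref{sec:Int} and smooth forms in \S\ref{sec:Forms}.
The case of cycles is reduced to these in \S\ref{sec:Const}.

\section{Fiber integrals}\label{sec:Int}

\begin{lem}\label{lem:int}
Let \(T\) be a complex manifold of dimension \(k+1\), and let \(t\colon T\to\Delta\) be proper and flat.
Let \(\bigcup E_a\) be a simple normal crossing divisor with \(\operatorname{div}t=\sum n_aE_a\), where \(n_a\geq0\).
Let \(\psi\) be a \(2k\)-form that is locally \(\psi_0-\sum_a\psi_a\log|z_a|\), where \(z_a\) is an equation of \(E_a\), the \(\psi_a\) are smooth and \(\psi_0\) is H\"older continuous.
Then
\[
 \int_{T_t}\psi=\sum_{n_a>0}\left(y\int_{E_a}\psi_a+\int_{E_a}\bigl(n_a\psi+\psi_a\log|t|\bigr)\right)+O(|t|^\epsilon).
\]
\end{lem}

The term \(\log|z_a|\) cancels in the last integrand.
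Both integrands on \(E_a\) are independent of the local expression of \(\psi\).

\begin{proof}
By a partition of unity, assume that \(t=\prod z_a^{n_a}\) and that the forms have compact support in the unit polydisc.
Put \(e=\sum n_a\).
For \(n_a>0\), let \(T_t^a\) be the part of \(T_t\) on which \(|z_a|\) is the least of the \(|z_b|\) with \(n_b>0\).
These parts cover \(T_t\) and overlap in measure zero.
The projection \(T_t^a\to E_a\) has at most \(n_a\) sheets.
On \(T^a_t\), the form
\[
 dz_a=-\sum_{b\neq a}\frac{n_b}{n_a}\frac{z_a}{z_b}\,dz_b
\]
has bounded coefficients.
We write \(n_a\psi=y\psi_a+(n_a\psi+\psi_a\log|t|)\) there.

Consider the subset of \(E_a\) where \(|z_b|\geq|t|^{1/2e}\) for all \(b\neq a\) with \(n_b>0\).
Over it, \(|z_a|\leq|t|^{1/e}\) on \(T_t\).
So all \(n_a\) sheets lie in \(T^a_t\), and \(|z_a/z_b|\leq|t|^{1/2e}\) on them.
Thus the restrictions of \(\psi_0\) and the \(\psi_b\) to each sheet differ from their restrictions to \(E_a\) by \(O(|t|^\epsilon)\).
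The rest of \(E_a\) has volume \(O(|t|^{1/e})\).
It contributes \(O(|t|^\epsilon)\) to both sides, because the \(\log|z_b|\) are square integrable.
\end{proof}

\section{The pairing of smooth forms}\label{sec:Forms}

Let \(M\) be a compact K\"ahler manifold of dimension \(d\).
For exact real smooth forms \(\omega,\omega'\) of types \((m,m)\) and \((n,n)\), put
\[
 \langle\omega,\omega'\rangle_M=\int_M\phi\wedge\omega',\qquad dd^c\phi=\omega.
\]
This is well defined by the \(dd^c\)-lemma.
Let \(J\) be the real operator on \(H^{2n-1}(M,\bC)\) that is \(\ii\) on \(F^n\) and \(-\ii\) on \(\ol{F^n}\).

\begin{lem}\label{lem:prim}
Suppose that \(\omega=d\alpha=d\alpha'\) and \(\omega'=d\beta=d\beta'\), with \(\alpha,\beta\) real, \(\alpha'\in F^m\) and \(\beta'\in F^n\).
Let \(A,B\) be the classes of \(\alpha'-\alpha\) and \(\beta'-\beta\).
Then
\[
 \langle\omega,\omega'\rangle_M=2\pi\Ima\int_M\alpha'\wedge\beta-2\pi\int_M\Ima A\wedge(J\Ima B-\Rea B).
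\]
\end{lem}

\begin{proof}
Write \(\omega=dd^c\phi\) and \(\omega'=dd^c\psi\) with real \(\phi,\psi\) of pure type.
Note that \(\partial\phi/\pi\ii=d^c\phi+d\phi/2\pi\ii\).
By Hodge theory,
\[
 \alpha'=\partial\phi/\pi\ii+a'+d\gamma',\qquad \beta=d^c\psi+b+d\gamma,
\]
where \(a',b\) are harmonic, \(a',\gamma'\in F^m\), and \(b,\gamma\) are real.
The term \(d\gamma'\) contributes \(-\int\gamma'\wedge\omega'\) to \(\int\alpha'\wedge\beta\), which is zero by type.
The term \(d\gamma\) contributes the real number \(\int\omega\wedge\gamma\).
Harmonic forms pair to zero with \(\partial\phi\) and \(d^c\psi\).
Therefore
\[
 \Ima\int\alpha'\wedge\beta=-\frac1{2\pi}\int d\phi\wedge d^c\psi+\int\Ima a'\wedge b
 =\frac{\langle\omega,\omega'\rangle_M}{2\pi}+\int\Ima a'\wedge b.
\]
The class of \(\Ima a'\) is \(\Ima A\).
The class \(B+[b]\) is that of \(\beta'-\partial\psi/\pi\ii\), so it lies in \(F^n\).
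Hence \(\Rea B+[b]=J\Ima B\).
\end{proof}

\begin{prop}\label{prop:forms}
Let \(\omega,\omega'\) be exact real smooth forms on \(X_\Delta\) of types \((m,m)\) and \((n,n)\).
There are classes \(a\in H^{2m-1}(X_\Delta,\bR)\) and \(b\in H^{2n-1}(X_\Delta,\bR)\), vanishing on every \(Y_i\), such that
\[
 \langle\omega,\omega'\rangle_{X_t}=\sum_ie_i\langle\omega,\omega'\rangle_{Y_i}-2\pi\int_{X_t}a\wedge Jb+O(|t|^\epsilon).
\]
The integral is \(O(1/y)\).
\end{prop}

\begin{proof}
We first construct primitives along \(Y\).
Let \(\cA\) be the complex of smooth complex forms on \(X_\Delta\).
Let \(\mathcal K\subset\cA\) be the total Dolbeault complex of \(\Omega^\bullet_X(\log Y)(-Y)\).
The exact sequences
\[
 0\to\Omega^p_X(\log Y)(-Y)\to\Omega^p_X\to\bigoplus_i\Omega^p_{Y_i}\to\bigoplus_{i<j}\Omega^p_{Y_{ij}}\to\cdots
\]
show that \((\cA/\mathcal K,F)\) is filtered quasi-isomorphic to the complex defining the Hodge filtration of \(H^*(Y,\bC)\).
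In particular, its differential is strict \cite[\S8]{Del}.

Write \(\omega=d\alpha\) with \(\alpha\) real.
By strictness, there is \(\alpha'\in F^m\cA\) with \(d\alpha'-\omega\in\mathcal K\).
Then \(\alpha'-\alpha\) has a class in \(H^{2m-1}(Y,\bC)\).
By changing \(\alpha\) and \(\alpha'\), we can add to it any real class and any class in \(F^m\).
The quotient of weight \(2m-1\) is the sum of its real part and its \(F^m\).
So we can arrange that the class is \(\ii a\), with \(a\) real and of weight at most \(2m-2\).
Such a class vanishes on every \(Y_i\).
Represent it by a closed real form \(a\) on \(X_\Delta\).
Then
\[
 \alpha'-\alpha=\ii a+d\gamma+\kappa,\qquad \kappa\in\mathcal K,\qquad d\kappa=d\alpha'-\omega\in F^m\mathcal K.
\]

Next, we correct \(\alpha'\) on the nearby fibers.
Take a semistable model \(X'\to\Delta'\) that dominates \(X_\Delta\), with \(t=t'^e\) and reduced special fiber \(Y'\).
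Let \(\mathcal L\) be the total Dolbeault complex of \(\Omega^\bullet_{X'/\Delta'}(\log Y')\).
By Steenbrink \cite{Ste}, the higher direct images of the \(\Omega^p_{X'/\Delta'}(\log Y')\) are locally free, and those of the complex are the canonical extensions.
As \(\Delta'\) is Stein, the differential of \(\mathcal L\) is therefore strict for \(F\).
The image of \(\kappa\) in \(\mathcal L\) has the form \(t'\kappa_1\), and \(d\kappa_1\in F^m\).
So \(d\kappa_1=d\kappa_2\) for some \(\kappa_2\in F^m\mathcal L\).

On \(X_t=X'_{t'}\), the form \(\alpha'_t=\alpha'-t'\kappa_2\) lies in \(F^m\) and satisfies \(d\alpha'_t=\omega\).
We have
\[
 [\alpha'_t-\alpha]=\ii a+t'[\kappa_1-\kappa_2].
\]
The last term has Hodge norm \(O(|t|^\epsilon)\), since the norm of a section of the canonical extension grows at most like a power of \(y\).
Specialization to the limit mixed Hodge structure preserves weights \cite{Ste}.
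So \(a\) has Hodge norm \(O(y^{-1/2})\) by \cite[Theorem 6.6]{Sch}.
Construct \(\beta,\beta',\beta'_t,b\) from \(\omega'\) in the same way.

The operator \(J\) is an isometry, and the cup product is bounded for the Hodge norms.
Hence \(\int_{X_t}a\wedge Jb=O(1/y)\), and Lemma \ref{lem:prim} gives
\[
 \langle\omega,\omega'\rangle_{X_t}=2\pi\Ima\int_{X_t}\alpha'_t\wedge\beta-2\pi\int_{X_t}a\wedge Jb+O(|t|^\epsilon).
\]
The form \(\kappa_2\wedge\beta\) has bounded coefficients in logarithmic frames, so its integral on \(X_t\) is \(O(y^d)\).
By Lemma \ref{lem:int}, it follows that
\[
 \int_{X_t}\alpha'_t\wedge\beta=\sum_ie_i\int_{Y_i}\alpha'\wedge\beta+O(|t|^\epsilon).
\]
On \(Y_i\), the forms \(\alpha,\alpha',\beta,\beta'\) satisfy the hypotheses of Lemma \ref{lem:prim} with \(A=0\).
Thus \(2\pi\Ima\int_{Y_i}\alpha'\wedge\beta=\langle\omega,\omega'\rangle_{Y_i}\).
\end{proof}

\section{The constant term}\label{sec:Const}

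We write \(W,Z\) also for their closures in \(X\).
After blowing up the scheme \(|W|\cap|Z|\) and resolving singularities, we may assume that they are disjoint.
The next lemma is the part of \cite[Lemma 11.1]{Nak25} that does not need the Hodge conjecture.

\begin{lem}\label{lem:xi}
There are closed real \((m-1,m-1)\)-forms \(\xi_j\) on \(Y_j\), with rational classes, such that the current
\[
 \hat W=\delta_W+\sum_je_j\,\xi_j\wedge\delta_{Y_j}
\]
is exact on \(X_\Delta\).
\end{lem}

\begin{proof}
The sequence \(H^{2m}_Y(X,\bQ)\to H^{2m}(Y,\bQ)\to H^{2m}(X_t,\bQ)\) is exact by the decomposition theorem.
The middle group has weights at most \(2m\).
The part of weight at most \(2m\) in the first group is the image of \(\bigoplus_jH^{2m-2}(Y_j,\bQ)(-1)\) \cite[\S8.2]{Del}.
So the Hodge class \([W]|_Y\) comes from this polarizable pure Hodge structure.
By semisimplicity, it comes from a Hodge class there.
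\end{proof}

Choose forms \(\zeta_j\) and a current \(\hat Z\) for \(Z\) in the same way.
Define currents on \(Y_i\) by
\[
 \hat W_i=\delta_{W\cdot Y_i}+\sum_{j\neq i}e_j(\xi_j-\xi_i)\wedge\delta_{Y_{ij}},\qquad
 \hat Z_i=\delta_{Z\cdot Y_i}+\sum_{j\neq i}e_j(\zeta_j-\zeta_i)\wedge\delta_{Y_{ij}}.
\]
Extend \(\xi_j\) to a smooth real \((m-1,m-1)\)-form \(\wt\xi_j\) on \(X\), not necessarily closed.
Put \(\ell_j=-e_j\log\|1_{Y_j}\|\), where \(1_{Y_j}\) is the canonical section of \(\mathcal O(Y_j)\) with some smooth metric.
Define
\[
 \Gamma=g_W+\sum_j\ell_j\wt\xi_j,\qquad \Gamma_i=\bigl(\Gamma+\wt\xi_i\log|t|\bigr)\big|_{Y_i}.
\]
The restriction makes sense because \(\ell_i+\log|t|\) is smooth at the general point of \(Y_i\).
For a component \(T\) of \(Z\), put
\[
 \int^{\reg}_{T_s}\Gamma=\sum_E\int_E\Bigl(\ord_E(t)\,\Gamma+\log|t|\sum_je_j\ord_E(Y_j)\,\wt\xi_j\Bigr),
\]
where \(E\) runs through the prime divisors over \(s\) of the normalization of \(T\).
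Define \(\int^{\reg}_{Z_s}\Gamma\) by linearity.
If no component of \(|Z|\cap Y\) lies in the double locus, it is simply \(\sum_ie_i\int_{Z\cdot Y_i}\Gamma_i\).

\begin{lem}\label{lem:green}
There is a H\"older continuous real \((m-1,m-1)\)-form \(u\) on \(X\), smooth off \(Y\), such that \(\omega=dd^c(\Gamma+u)+\hat W\) is smooth.
Moreover,
\begin{equation}\label{Restrict}
 dd^c(\Gamma_i+u|_{Y_i})+\hat W_i=\omega|_{Y_i}.
\end{equation}
\end{lem}

\begin{proof}
The terms \(g_W\) and \(\delta_W\) are handled by \S\ref{sec:Not}, so we omit them.
By the Leibniz rule and the Poincar\'e--Lelong formula, the closed current
\[
 \chi=dd^c\Bigl(\sum_j\ell_j\wt\xi_j\Bigr)+\sum_je_j\xi_j\wedge\delta_{Y_j}
\]
is an integrable form, smooth off \(Y\), of size \(O(\sum_j\operatorname{dist}(\cdot,Y_j)^{-1})\).
Its mass in a ball of radius \(\varrho\) is \(O(\varrho^{2d+1})\).

Let \(G\) be the Green operator of the \(\ol\partial\)-Laplacian for a K\"ahler metric on \(X\).
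By the K\"ahler identities, \(\chi-\partial\ol\partial\,\ol\partial^*\partial^*G^2\chi\) is harmonic.
Put \(u=\Rea(\pi\ii\,\ol\partial^*\partial^*G^2\chi)\).
Then \(\chi+dd^cu\) is smooth, and \(u\) is smooth off \(Y\).
The operator \(\ol\partial^*\partial^*G^2\) is pseudodifferential of order \(-2\).
So its kernel is \(O(\operatorname{dist}^{-2d})\), with gradient \(O(\operatorname{dist}^{-2d-1})\).
Summing over dyadic shells shows that \(u\) varies by \(O(\varrho\log\varrho^{-1})\) over a small distance \(\varrho\).
This proves the first claim.

For \eqref{Restrict}, take local coordinates with \(Y_j=\{z_j=0\}\).
By Fubini's theorem and the continuity of \(u\), the equation defining \(\omega\) restricts to each slice \(z_i=x\neq0\).
On the slice, add \(e_i\log|x|\,dd^c\wt\xi_i\) to both sides.
This form is \(O(|x|\log|x|^{-1})\) there, because \(\xi_i\) is closed.
Letting \(x\to0\), we obtain
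\[
 dd^c\Bigl((\ell_i+e_i\log|z_i|)\xi_i+\sum_{j\neq i}\ell_j\wt\xi_j+u\Bigr)+\sum_{j\neq i}e_j\xi_j\wedge\delta_{Y_{ij}}=\omega
\]
on \(Y_i\).
It remains to note that \(dd^c\log|t/z_i^{e_i}|=\sum_{j\neq i}e_j\delta_{Y_{ij}}\) on \(Y_i\).
\end{proof}

Let \(\Gamma',\Gamma'_i,u',\omega'\) be the same objects for \(Z\).
By Lemma \ref{lem:xi}, the forms \(\omega\) and \(\omega'\) are exact on \(X_\Delta\).
Choose smooth real forms \(\phi_i\) with \(dd^c\phi_i=\omega|_{Y_i}\).
Then \(u_i=u|_{Y_i}-\phi_i\) is a continuous solution of
\begin{equation}\label{DefU}
 dd^c(\Gamma_i+u_i)+\hat W_i=0.
\end{equation}
Any continuous solution gives the same value of \(\int_{Y_i}u_i\wedge\hat Z_i\).
Indeed, the heat flow approximates the difference of two solutions uniformly by smooth \(dd^c\)-closed forms, while \(\hat Z_i\) is \(dd^c\)-exact and has order zero.

\begin{thm}\label{thm:full}
Let the \(u_i\) be continuous solutions of \eqref{DefU}.
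Let \(a,b\) be the classes attached to \(\omega,\omega'\) in Proposition \ref{prop:forms}.
Then
\[
 h(t)=\langle W,Z\rangle_{\mathrm a,s}\,y+\int^{\reg}_{Z_s}\Gamma+\sum_ie_i\int_{Y_i}u_i\wedge\hat Z_i+2\pi\int_{X_t}a\wedge Jb+O(|t|^\epsilon).
\]
\end{thm}

\begin{proof}
Choose a smooth real \(\phi_t\) with \(dd^c\phi_t=\omega|_{X_t}\).
Then \(h(t)=\int_{Z_t}(\Gamma+u-\phi_t)\).
On \(X_t\), we have \(\delta_{Z_t}=\omega'-dd^c(\Gamma'+u')\).
Therefore
\begin{equation}\label{Three}
 h(t)=\int_{Z_t}(\Gamma+u)+\int_{X_t}\omega\wedge(\Gamma'+u')-\langle\omega,\omega'\rangle_{X_t}.
\end{equation}
We compute the three terms up to \(O(|t|^\epsilon)\).

For the first, apply Lemma \ref{lem:int} to resolutions of the components of \(Z\).
The form \(g_W\) is smooth on them.
Divisors with image of dimension less than \(m-1\) contribute nothing.
We get
\[
 y\sum_je_j\int_{Z\cdot Y_j}\xi_j+\int^{\reg}_{Z_s}\Gamma+\sum_ie_i\int_{Z\cdot Y_i}u .
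\]
Since \(W\) and \(Z\) are disjoint, the coefficient of \(y\) is the intersection number of \([\hat W]\) and \([Z]\) over \(s\).
This is \(\langle W,Z\rangle_{\mathrm a,s}\) by \cite[Lemma-Definition 2.1.1]{Bei87}.
The last sum equals \(\sum_ie_i\int_{Y_i}u\wedge\hat Z_i\), because the terms \(e_ie_j\int_{Y_{ij}}u\wedge(\zeta_j-\zeta_i)\) cancel in pairs.

For the second term, we treat \(\Gamma'-g_Z+u'\) by Lemma \ref{lem:int} on \(X\).
For a component \(T\) of \(Z\), write \(g_T=\sigma_*\gamma\) as in \S\ref{sec:Not}.
After blowups over \(T\), the divisor \(\sigma^{-1}(T\cup Y)\) has simple normal crossings, and the lemma applies to \(\sigma^*\omega\wedge\gamma\).
The form \(\sigma^*\omega\) vanishes on the components over \(T\cap Y\), since \(\dim(T\cap Y)\leq m-1\).
The other components over \(s\) are generically smooth over some \(Y_i\) and have multiplicity \(e_i\).
Altogether, the second term is
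\[
 y\sum_je_j\int_{Y_j}\omega\wedge\zeta_j+\sum_ie_i\int_{Y_i}\omega\wedge(\Gamma'_i+u').
\]
The first sum vanishes, as \(\omega\) is exact and \(\zeta_j\) is closed.
By \eqref{Restrict} for \(Z\),
\[
 \int_{Y_i}\omega\wedge(\Gamma'_i+u')=\int_{Y_i}\phi_i\wedge(\omega'-\hat Z_i)=\langle\omega,\omega'\rangle_{Y_i}-\int_{Y_i}\phi_i\wedge\hat Z_i.
\]

The third term is given by Proposition \ref{prop:forms}.
When we add up, the numbers \(\langle\omega,\omega'\rangle_{Y_i}\) cancel.
What remains is the claimed formula, with \(u_i=u|_{Y_i}-\phi_i\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
The first claim follows from Theorem \ref{thm:full} and the last assertion of Proposition \ref{prop:forms}.
For the second, take \(\xi_j=0\) and \(\zeta_j=0\).
Then \(\Gamma=g_W\) and \(\hat Z_i=\delta_{Z\cdot Y_i}\).
The form \(u_i\) may be taken smooth, and \(g_W|_{Y_i}+u_i\) is a Green form of \(W\cdot Y_i\) with zero curvature.
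\end{proof}

We finally return to a base of any dimension.

\begin{proof}[Proof of Theorem \ref{thm:cont}(2)]
We may assume \(s\notin S^\circ\), by shrinking \(S^\circ\).
Multiply \(g_W\) and \(g_Z\) by cutoff functions so that their supports are disjoint.
The smooth forms \(\omega=dd^cg_W+\delta_W\) and \(\omega'=dd^cg_Z+\delta_Z\) are exact on a neighborhood of \(X_s\).
Let \(f\) be a morphism from a smooth projective \(d\)-fold \(M\) to this neighborhood.
If the supports of \(W,Z\) keep their codimensions under \(f\), the computation \eqref{Three} gives
\begin{equation}\label{CycForm}
 \langle f^*W,f^*Z\rangle=-\langle\omega,\omega'\rangle_M,
\end{equation}
since its first two terms vanish.
For any \(f\), the right side depends only on the cycle \(f_*[M]\), and does so linearly.
To see this, replace \(M\) by a modification that maps to a desingularization of \(f(M)\), and pull the potential \(\phi\) back from there.

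Put \(h_0=-\sum_ie_i\langle\omega,\omega'\rangle_{\wt Y_i}\) for any desingularizations \(\wt Y_i\).
Take a smooth pointed curve mapping to \((S,s)\) and meeting \(S^\circ\), and resolve the pullback of \(X\).
By flatness, its special fiber pushes forward to \([X_s]\).
So \(h\) tends to \(h_0\) along the curve, by \eqref{CycForm} and Proposition \ref{prop:forms}.

Now take a resolution \(S'\to S\) on which the complement of \(S^\circ\) is a simple normal crossing divisor.
Take algebraic local coordinates at a point \(s'\) over \(s\).
Applying the last paragraph to the monomial curves, we find \(\mu(c)=0\) and \(\rho_0(c)=h_0\) for all \(c\in\bZ^r_{>0}\).
These rational functions are therefore constant, and \(h\) tends to \(h_0\) at \(s'\) by \eqref{TwoTerms}.
Since \(S'\to S\) is proper, \(h\) tends to \(h_0\) at \(s\).
The formula for the limit follows from \eqref{CycForm}.
\end{proof}

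\end{document}
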